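\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title{A short proof that many more odd zeta values are irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischler, Lai, Sprang and Zudilin have shown that at least
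\[
2.78\,\sqrt{\frac{s\log\log s}{\log s}}
\]
of the numbers $\zeta(3),\zeta(5),\dots,\zeta(s)$ are irrational once the odd integer $s$ is large.
We give a short proof of their theorem, with the same constant.
It avoids their non-vanishing theory for Hankel determinants and compares instead two bounds for the rank of one bilinear form.
The upper bound holds because the matrix of the form is integral and close to a matrix of small rank.
The lower bound comes from Lagrange interpolation and diagonal dominance.
\end{abstract}

\section{Introduction}

The values
\[
\zeta(s)=\sum_{n=1}^\infty\frac1{n^s}
\]
at even integers $s\ge2$ are transcendental, by the theorems of Euler and Lindemann.
Much less is known at odd integers.
Ap\'ery \cite{Ape1979} proved that $\zeta(3)$ is irrational, and later progress can be measured by the growth of
\[
N_s:=\#\big\{i\in\{3,5,\dots,s\}:\zeta(i)\notin\bbQ\big\}.
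\]
The linear independence theorem of Ball and Rivoal \cite{BR2001,Riv2000} gives $N_s\gg\log s$.
Zudilin \cite{Zud2018} and Sprang \cite{Spr2018} found a way to remove prescribed zeta values from a linear form, which led Fischler, Sprang and Zudilin \cite{FSZ2019} to $N_s\ge2^{(1-o(1))\log s/\log\log s}$.
Lai and Yu \cite{LY2020} optimised the zeros of the underlying rational function and reached
\[
N_s\ge1.19\,\sqrt{\frac{s}{\log s}}
\]
for large $s$.
Lai \cite{Lai2026} raised the constant to $1.28$, and Fischler \cite{Fis2026} obtained the same order of magnitude for the dimension of the $\bbQ$-span of these values.

In September 2026, Fauzan \cite{Fau2026} posted a proof of the irrationality of $\zeta(5)$ based on Hankel determinants; for earlier determinantal approaches see \cite{Zud2017,Bro2026}.
Fischler, Lai, Sprang and Zudilin then brought such determinants into the construction of Lai and Yu, and obtained the following result \cite[Theorem~1.1]{FLSZ2026}.
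The purpose of this note is to prove it more simply.

\begin{theorem}\label{main_thm}
Let $\varepsilon>0$. If the odd integer $s$ is large enough in terms of $\varepsilon$, then
\[
N_s\ge\bigg(\sqrt{\frac{4\zeta(2)\zeta(3)}{\zeta(6)}}-\varepsilon\bigg)\sqrt{\frac{s\log\log s}{\log s}}.
\]
\end{theorem}

Here is the plan.
If $N_s$ is too small, we attach in \S\ref{sec2} to every large integer $n$ a bilinear form on a space of rational functions, and an integer $m$ proportional to $n$.
We then establish three facts.
\begin{itemize}
\item In the basis of partial fractions, the matrix of the form has integer entries (\S\ref{sec3}).
\item This matrix is so close to a matrix of small rank that its minors of order $m$ are less than $1$ in absolute value. Hence its rank is less than $m$ (\S\ref{sec4}).
\item On $m$ suitable Lagrange interpolation functions, the matrix of the form is diagonally dominant. Hence its rank is at least $m$ (\S\ref{sec5}).
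\end{itemize}
The last two are incompatible, and a choice of parameters in \S\ref{sec6} yields the theorem.

The main simplification is in the third step.
The argument of \cite{FLSZ2026} needs a non-zero leading principal minor of a Hankel matrix.
To find one, it derives a difference equation for a Cauchy--Stieltjes transform, transfers the equation to good rational approximations, excludes rational solutions by comparing residues, and applies a Kronecker-type lemma.
Our upper bound applies to all minors, so we only need the rank to be large, and this follows from the same crude estimates that give the upper bound.
(We do not recover the finer information of \cite[\S5]{FLSZ2026} on which Hankel determinants are non-zero.)
The other steps become shorter too.
With partial fractions as test functions, the two Pochhammer-type bases of \cite{FLSZ2026} and the factorial normalisation of the determinant disappear, and no arithmetic lemma has to be quoted.

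Much of the framework is due to others.
The elimination of irrational values comes from \cite{Zud2018,Spr2018,FSZ2019}, and Lemma~\ref{lem_int} is a version of the arithmetic lemma in \cite[Lemma~1.4]{Spr2018} and \cite[Lemma~2]{FSZ2019}.
The set of denominators and, up to small changes, the rational function are those of \cite{LY2020}.
From \cite{FLSZ2026} we take the two-sided sum with periodic weights, the idea of evaluating it on products, and the source of the factor $\sqrt{\log\log s}$: the points of summation near the poles are too few to matter in a large determinant.
Partial fractions serve as a basis in \cite{Fis2026} as well.
For other problems on zeta values, Davidson \cite{Dav2026} selects non-zero minors by a rank bound, which he derives from a difference equation, and Li \cite{Li2026} uses real interpolation to handle the sign changes of a kernel.

We use only the following classical estimates without proof.
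With $\varphi$ denoting Euler's function and $\tau$ the number of divisors,
\begin{gather}
\#\{b\ge1:\varphi(b)\le B\}\sim\kappa B\quad\text{as } B\to\infty,
\qquad\text{where } \kappa:=\frac{\zeta(2)\zeta(3)}{\zeta(6)},
\label{eq_totient}\\
\varphi(b)=b^{1-o(1)}\quad\text{and}\quad\tau(b)=b^{o(1)}\quad\text{as } b\to\infty,
\label{eq_divisor}\\
\lcm(1,2,\dots,N)\le4^N\quad\text{for } N\ge1.
\label{eq_lcm}
\end{gather}
See \cite{Dre1970,Bat1972} for \eqref{eq_totient}, \cite[Theorems 315 and 327]{HW} for \eqref{eq_divisor}, and \cite{Han1972} for \eqref{eq_lcm}.

\medskip
\noindent\textbf{Declaration of generative AI use.}
The proof and the text of this note were produced by Claude (Anthropic).

\section{Construction}\label{sec2}

Fix an odd integer $s\ge3$, a real number $B\ge1$ and integers $K,r\ge2$. Put
\[
\Psi:=\{b\ge1:\varphi(b)\le B\},\qquad
\cX:=\bigcup_{b\in\Psi}\frac1b\,\bbZ,\qquad
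\Theta:=\cX\cap[0,1).
\]
The finite set $\Psi$ contains the divisors of each of its elements, so $\cX$ consists of the rationals whose reduced denominator lies in $\Psi$.
Define
\[
q:=|\Theta|=\sum_{b\in\Psi}\varphi(b),\qquad
\beta:=\max_{b\in\Psi}b\,\tau(b),\qquad
\sigma:=s-3qK^2r.
\]
Theorem~\ref{main_thm} will follow from an explicit criterion.

\begin{proposition}\label{prop_criterion}
We have $N_s\ge|\Psi|$ provided that
\begin{equation}\label{hyp}
50^s\beta^q<r^{(1-1/K)\sigma}\qquad\text{and}\qquad 600^s<K^\sigma.
\end{equation}
\end{proposition}

From here to the end of \S\ref{sec5}, we assume that \eqref{hyp} holds (so that $\sigma\ge1$) and that $N_s<|\Psi|$.

Consider the equations $\sum_{b\in\Psi}w_bb^i=0$, one for each $i\in\{3,5,\dots,s\}$ with $\zeta(i)\notin\bbQ$.
There are fewer equations than unknowns, so they have a non-zero solution in integers $w_b$.
The function
\[
w(x):=\sum_{b\in\Psi,\ bx\in\bbZ}w_b\qquad(x\in\cX)
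\]
is integer-valued, even and $1$-periodic.
After multiplying the $w_b$ by a common denominator of the rational numbers among $\zeta(3),\zeta(5),\dots,\zeta(s)$, we have
\begin{equation}\label{eq_Z}
Z_i:=\sum_{x\in\cX,\ x>0}\frac{w(x)}{x^i}=\zeta(i)\sum_{b\in\Psi}w_bb^i\in\bbZ
\qquad\text{for } i=3,5,\dots,s.
\end{equation}
If $b$ is the largest index with $w_b\ne0$, then $w(1/b)=w_b\neq0$.
Hence the support $\cS:=\{x\in\cX:w(x)\ne0\}$ is a union of $\delta$ classes modulo $\bbZ$, where $1\le\delta\le q$.
Set
\begin{equation}\label{eq_h}
h:=\delta K^2r,\qquad\text{so that}\qquad\sigma+q+2h\le s.
\end{equation}

Now let $n$ be a positive integer; ``large'' will mean large in terms of all the data fixed so far.
For an integer $T\ge1$ write $I_T:=(-T,T]$.
This interval contains exactly $2T$ points of each class modulo $\bbZ$.
Let $d:=\lcm(1,2,\dots,2n)$, and for $\theta\in\Theta$ with reduced denominator $b$ put
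\[
P_\theta(t):=\prod_{y\in(\theta+\bbZ)\cap I_n}(t-y),\qquad
c_\theta:=b^{2n}\prod_{p\mid b}p^{v_p((2n)!)},
\]
where $p$ denotes a prime and $v_p$ the $p$-adic valuation.
Since $v_p((2n)!)\le2n/(p-1)$ and $p^{1/(p-1)}\le2$, we have $c_\theta\le(b\,\tau(b))^{2n}$, whence
\begin{equation}\label{eq_C}
C:=\prod_{\theta\in\Theta}c_\theta\le\beta^{2qn}.
\end{equation}
Our rational function is
\begin{equation}\label{def_R}
R(t):=\bigg(\frac{d\cdot(2n)!}{P_0(t)}\bigg)^{\sigma}\,
\prod_{\theta\in\Theta}\frac{d\,c_\theta P_\theta(t)}{P_0(t)}.
\end{equation}

The letters $k$ and $l$ will always stand for integers in $I_n$, that is, for zeros of $P_0$.
Put
\[
u_k(t):=\frac{d}{t-k},\qquad \cU:=\{u_k^i: k\in\bbZ\cap I_n,\ 1\le i\le h\}.
\]
By partial fractions, $\cU$ is a basis of the real vector space
\[
V:=\{P/P_0^h: P\in\bbR[t],\ \deg P<2hn\}.
\]
For a rational function $F$ which is $O(t^{-2})$ at infinity and has all its poles in $I_n$, set
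\begin{equation}\label{def_L}
\cL(F):=\sum_{x\in\cS\setminus I_n}\sgn(x)\,w(x)F(x).
\end{equation}
We shall compare the rank of the bilinear form
\[
\langle f,g\rangle:=\cL(Rfg)\qquad(f,g\in V)
\]
with the integer $m:=2\delta(Kr-1)n$.

\section{Arithmetic estimates}\label{sec3}

Let $\cA$ be the ring generated over $\bbZ$ by the functions $u_k$.

\begin{lemma}\label{lem_int}
Suppose that $F\in\cA$ is $O(t^{-2})$ at infinity, has poles of order at most $s$, and vanishes at the non-integral points of $\cX\cap I_n$.
Then $\cL(F)\in\bbZ$.
\end{lemma}

\begin{proof}
For $k\ne l$ we have $u_ku_l=\frac{d}{k-l}(u_k-u_l)$, and $\frac d{k-l}\in\bbZ$.
By induction on the degree of a monomial, $\cA$ is therefore spanned over $\bbZ$ by $1$ and the powers $u_k^i$.
Thus the partial fraction expansion of $F$ reads
\[
F=\sum_kF_k,\qquad F_k=\sum_{i=1}^sa_{i,k}u_k^i,\qquad a_{i,k}\in\bbZ,
\]
and $\sum_ka_{1,k}=0$ because $F=O(t^{-2})$.

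We claim that
\begin{equation}\label{eq_Fk}
F_k(x)\in\bbZ\qquad\text{for all } x\in\cX\cap I_n \text{ with } x\ne k.
\end{equation}
If $x$ is an integer, then so is $u_k(x)$, and the claim is clear.
Otherwise fix a prime $p$.
At most one index $l$ satisfies $v_p(x-l)>v_p(d)$, since the difference of two distinct indices divides $d$.
Hence all the numbers $F_l(x)$, with at most one exception, are $p$-integral.
Their sum is $F(x)=0$, so there is no exception. This proves \eqref{eq_Fk}.

For $x\notin I_n$ we have $\sgn(x)=\sgn(x-k)$. Therefore
\[
\cL(F)=\lim_{L\to\infty}\sum_k\ \sum_{\substack{x\in\cS\setminus I_n\\|x-k|\le L}}\sgn(x-k)\,w(x)F_k(x),
\]
since replacing the cut-off $|x|\le L$ by $|x-k|\le L$ affects a bounded number of terms, each of which tends to $0$.
Add to the inner sum the terms with $x\in\cS\cap I_n$, $x\ne k$; they are integers by \eqref{eq_Fk}.
As $w$ is even and $1$-periodic, the substitution $y=x-k$ turns the completed inner sum into
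\[
2\sum_{i\text{ odd}}a_{i,k}\,d^i\sum_{y\in\cS,\ 0<y\le L}\frac{w(y)}{y^i}.
\]
The terms with $i=1$ cancel on summing over $k$.
Hence $\cL(F)$ differs by an integer from
\[
2\sum_k\ \sum_{i=3,5,\dots,s}a_{i,k}\,d^iZ_i,
\]
which is an integer by \eqref{eq_Z}.
\end{proof}

\begin{proposition}\label{prop_ari}
We have $\langle f,g\rangle\in\bbZ$ for all $f,g\in\cU$.
\end{proposition}

\begin{proof}
The function $Rfg$ is $O(t^{-2})$, vanishes at the non-integral points of $\cX\cap I_n$, and has poles of order at most $\sigma+q+2h\le s$.
By Lemma~\ref{lem_int}, it is enough to show that the factors of $R$ lie in $\cA$.
They are
\[
\frac{d\cdot(2n)!}{P_0}=\sum_k\frac{(2n)!}{P_0'(k)}\,u_k
\qquad\text{and}\qquad
\frac{d\,c_\theta P_\theta}{P_0}=d\,c_\theta+\sum_k\frac{c_\theta P_\theta(k)}{P_0'(k)}\,u_k.
\]
Here $|P_0'(k)|=(n+k-1)!\,(n-k)!$ divides $(2n)!$, so it remains to see that $(2n)!$ divides $c_\theta P_\theta(k)$.
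Let $b$ be the reduced denominator of $\theta$.
Then $b^{2n}P_\theta(k)$ is a product of $2n$ consecutive terms of a progression of integers with difference $b$.
If $p\nmid b$, at least $\lfloor2n/p^j\rfloor$ of these terms are divisible by $p^j$ for each $j\ge1$, so the product is divisible by $p^{v_p((2n)!)}$.
If $p\mid b$, this power of $p$ divides $c_\theta/b^{2n}$.
\end{proof}

\section{Analytic behaviour}\label{sec4}

All our estimates rest on the next lemma.
Let $\eta\in(0,1]$ be the least distance between two distinct points of $\cX$.

\begin{lemma}\label{lem_prod}
Let $T$ be an integer, large in terms of $\eta$.
For all $x\in\cX$ and $\theta\in\Theta$, writing $X=\max(|x|,T)$, we have
\[
(X/6)^{2T}\le\prod_{\substack{y\in(\theta+\bbZ)\cap I_T\\y\ne x}}|x-y|\le(2X)^{2T}.
\]
\end{lemma}

\begin{proof}
There are at most $2T$ factors, each at most $2X$; this gives the upper bound.
If $|x|\ge2T$, there are exactly $2T$ factors, each at least $X/2$.
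Suppose now that $|x|<2T$, and that $j$ of the points $y$ lie to the left of $x$ and $j'$ to the right, so that $2T-1\le j+j'\le2T$.
The distances from $x$ to the points on its left are at least $\eta,1,2,\dots,j-1$.
Their product is thus at least $\eta\,j!/(2T)$, also when $j=0$, and similarly on the right.
Since $j!\,j'!\ge(j+j')!/2^{j+j'}$ and $(2T)!\ge(2T/e)^{2T}$, the whole product is at least
\[
\frac{\eta^2}{(2T)^2}\cdot\frac{(2T-1)!}{2^{2T}}
\ge\frac{\eta^2}{(2T)^3}\Big(\frac Te\Big)^{2T}
\ge\Big(\frac T3\Big)^{2T}\ge\Big(\frac X6\Big)^{2T}.\qedhere
\]
\end{proof}

Let $n$ be large and $x\in\cX\setminus I_n$. Taking $T=n$ in the lemma gives
\begin{equation}\label{eq_P}
(|x|/6)^{2n}\le|P_\theta(x)|\le(2|x|)^{2n}\qquad(\theta\in\Theta).
\end{equation}
We also have $1\le d\le4^{2n}$ by \eqref{eq_lcm}, and $(2n/e)^{2n}\le(2n)!\le(2n)^{2n}$.
Hence the numbers
\[
\frac{d\cdot(2n)!}{|P_0(x)|}\Big(\frac{|x|}n\Big)^{2n}
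\qquad\text{and}\qquad
\frac{d\,|P_\theta(x)|}{|P_0(x)|}
\]
lie between $12^{-2n}$ and $48^{2n}$.
Since \eqref{def_R} has $\sigma+q\le s-2h$ factors, we obtain
\begin{equation}\label{eq_R}
12^{-2(s-2h)n}\,C\Big(\frac n{|x|}\Big)^{2\sigma n}\le|R(x)|\le
48^{2(s-2h)n}\,C\Big(\frac n{|x|}\Big)^{2\sigma n}.
\end{equation}

\begin{lemma}\label{lem_tail}
Let $\rho\in\{1,r,K^2r\}$ and let $n$ be large.
If $f,g\in V$ are at most $48^{2hn}$ in absolute value on $\cS\setminus I_{\rho n}$, then
\[
\sum_{x\in\cS\setminus I_{\rho n}}|w(x)R(x)f(x)g(x)|\le C\,\big(50^s\rho^{-\sigma}\big)^{2n}.
\]
\end{lemma}

\begin{proof}
For $|x|\ge\rho n$ we have $(n/|x|)^{2\sigma n}\le\rho^{-2\sigma n}(\rho n/x)^2$.
By \eqref{eq_R}, the sum is therefore at most
\[
C\,\big(48^s\rho^{-\sigma}\big)^{2n}\cdot(\rho n)^2\sum_{x\in\cS\setminus\{0\}}\frac{|w(x)|}{x^2}.
\]
The last series converges and does not depend on $n$, so replacing $48$ by $50$ absorbs both it and the factor $(\rho n)^2$.
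\end{proof}

\begin{proposition}\label{prop_upper}
For large $n$, the form $\langle\,\cdot\,,\cdot\,\rangle$ has rank less than $m$.
\end{proposition}

\begin{proof}
Let $M=(\langle f,g\rangle)_{f,g\in\cU}$.
Write $M=M'+M''$, where $M'$ collects the terms of \eqref{def_L} with $x\in I_{rn}$ and $M''$ the others.
Each point $x$ contributes a multiple of the matrix $(f(x)g(x))_{f,g\in\cU}$, which has rank one. Hence
\[
\rank M'\le|\cS\cap(I_{rn}\setminus I_n)|=2\delta(r-1)n\le m/K.
\]
For $f\in\cU$ and $x\in\cS\setminus I_n$ we have $|f(x)|\le(d/\eta)^h\le48^{2hn}$.
By Lemma~\ref{lem_tail} with $\rho=1$ and $\rho=r$, the entries of $M'$ are at most $H:=50^{2sn}C$ in absolute value, and those of $M''$ at most $Hr^{-2\sigma n}$.

Let $\Delta$ be any minor of $M$ of order $m$.
By linearity in the columns, $\Delta$ is a sum of $2^m$ determinants in which each column comes either from $M'$ or from $M''$.
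Those with more than $m/K$ columns from $M'$ vanish, and the others have at least $(1-1/K)m$ columns from $M''$.
Using \eqref{eq_C}, we find that
\[
|\Delta|\le2^m\,m!\,H^m\,r^{-2\sigma n(1-1/K)m}
\le\bigg(2m\Big(\frac{50^s\beta^q}{r^{(1-1/K)\sigma}}\Big)^{2n}\bigg)^m.
\]
As $m$ is linear in $n$, the first inequality in \eqref{hyp} makes this bound less than $1$ for large $n$.
But $\Delta$ is an integer by Proposition~\ref{prop_ari}, so $\Delta=0$.
\end{proof}

\section{Non-vanishing}\label{sec5}

Lagrange interpolation makes any finite part of the sum \eqref{def_L} diagonal.
If the nodes extend $K$ times further than the points we single out, the decay of $R$ makes the rest of the sum negligible.

\begin{proposition}\label{prop_lower}
For large $n$, the form $\langle\,\cdot\,,\cdot\,\rangle$ has rank at least $m$.
\end{proposition}

\begin{proof}
Put $T:=K^2rn$ and $Y:=\cS\cap(I_{Krn}\setminus I_n)$, so that $|Y|=m$.
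The set $\cS\cap I_T$ contains $Y$ and has $2\delta T=2hn$ elements.
Hence, for each $y\in Y$, the function
\[
f_y(t):=\frac1{P_0(t)^h}\prod_{z\in\cS\cap I_T,\ z\ne y}(t-z)
\]
belongs to $V$.
We estimate its denominator by \eqref{eq_P}.
For its numerator at $t=y$ we apply Lemma~\ref{lem_prod} to each of the $\delta$ classes in $\cS$, while at a point $x\notin I_T$ each factor of the numerator is at most $2|x|$ in absolute value.
This gives
\begin{align}
|f_y(y)|&\ge\frac{(T/6)^{2hn}}{(2T)^{2hn}}=12^{-2hn},\label{eq_f1}\\
|f_y(x)|&\le\frac{(2|x|)^{2hn}}{(|x|/6)^{2hn}}=12^{2hn}\qquad\text{for } x\in\cS\setminus I_T.\label{eq_f2}
\end{align}

Write $(\langle f_y,f_z\rangle)_{y,z\in Y}=D+E$, where $D$ collects the terms of \eqref{def_L} with $x\in I_T$ and $E$ the others.
The function $f_y$ vanishes at every point of $\cS\cap(I_T\setminus I_n)$ except $y$, so $D$ is diagonal.
Since $|w(y)|\ge1$ and $|y|\le Krn$, the bounds \eqref{eq_R} and \eqref{eq_f1} give
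\[
|D_{y,y}|=|w(y)R(y)|\,f_y(y)^2\ge C\,\big(12^{-s}(Kr)^{-\sigma}\big)^{2n}.
\]
On the other hand, \eqref{eq_f2} and Lemma~\ref{lem_tail} with $\rho=K^2r$ give
\[
|E_{y,z}|\le C\,\big(50^s(K^2r)^{-\sigma}\big)^{2n}.
\]
By the second inequality in \eqref{hyp}, for large $n$ and every $y\in Y$ we have
\[
\sum_{z\in Y}|E_{y,z}|\le m\Big(\frac{600^s}{K^\sigma}\Big)^{2n}|D_{y,y}|<|D_{y,y}|.
\]
Thus $D+E$ is invertible: if $v\ne0$ and $y$ is an index for which $|v_y|$ is largest, then the $y$-th coordinate of $(D+E)v$ is not zero.
The form therefore has rank at least $|Y|=m$.
\end{proof}

\section{Proof of the main theorem}\label{sec6}

Propositions~\ref{prop_upper} and~\ref{prop_lower} contradict each other.
So \eqref{hyp} is incompatible with $N_s<|\Psi|$, and Proposition~\ref{prop_criterion} is proved.

To deduce Theorem~\ref{main_thm}, fix $\lambda\in(0,1)$ with $2\lambda\sqrt\kappa>2\sqrt\kappa-\varepsilon$, and let $s\to\infty$ through odd integers with
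\[
B:=2\lambda\sqrt{\frac{s\log\log s}{\kappa\log s}},\qquad
K:=\lfloor\log\log s\rfloor,\qquad
r:=\Big\lfloor\frac{\log s}{K^4}\Big\rfloor.
\]
From \eqref{eq_totient} and partial summation,
\[
q=\sum_{\varphi(b)\le B}\varphi(b)\sim\frac{\kappa B^2}2=2\lambda^2\,\frac{s\log\log s}{\log s}.
\]
Hence $qK^2r=O(s/K)$ and $\sigma\sim s$.
As $K\to\infty$, the second inequality in \eqref{hyp} holds for large $s$.
Next, \eqref{eq_divisor} shows that $\log\beta\le(1+o(1))\log B=(\frac12+o(1))\log s$, and clearly $\log r\sim\log\log s$.
Therefore
\[
\log\big(50^s\beta^q\big)\le(\lambda^2+o(1))\,s\log\log s,
\qquad
\log r^{(1-1/K)\sigma}=(1+o(1))\,s\log\log s.
\]
Since $\lambda<1$, the first inequality in \eqref{hyp} also holds for large $s$.
Proposition~\ref{prop_criterion} and \eqref{eq_totient} now yield
\[
N_s\ge|\Psi|=(\kappa+o(1))B=\big(2\lambda\sqrt\kappa+o(1)\big)\sqrt{\frac{s\log\log s}{\log s}},
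\]
and the theorem follows from the choice of $\lambda$. \qed

\end{document}
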